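# Discrepancy and eigenvalues of Cayley graphs: a proof by maximizing over the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohayakawa, Rödl and Schacht proved that an abelian Cayley graph with small discrepancy has small nontrivial eigenvalues, however sparse it is. We give a short, self-contained proof consisting of one identity and one extremal choice. It uses no characters, no probability, no cut norms and no Grothendieck inequality. The same proof covers all vertex-transitive graphs.

## 1. Introduction

Throughout, $G$ is a $d$-regular graph on a set $V$ of $n\ge2$ vertices. Its adjacency matrix is $A$, and its density is
$$p=e(G)\Big/\binom n2=\frac d{n-1}.$$
We write $e(U)$ for the number of edges inside $U\subseteq V$, and order the eigenvalues of $A$ so that $\lambda_1\ge|\lambda_2|\ge\dots\ge|\lambda_n|$. Following [KRS], for $0<\delta,\varepsilon\le1$ we consider two properties.

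- $\mathrm{DISC}(\delta)$: every $U\subseteq V$ with $|U|\ge\delta n$ satisfies $\bigl|e(U)-p\binom{|U|}2\bigr|\le\delta p\binom{|U|}2$.
- $\mathrm{EIG}(\varepsilon)$: we have $|\lambda_1-d|\le\varepsilon d$, and $|\lambda_i|\le\varepsilon d$ for all $i\ge2$.

**Theorem 1** (Kohayakawa, Rödl and Schacht [KRS]). *For every $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that every Cayley graph of an abelian group of order $n\ge n_0$ that satisfies $\mathrm{DISC}(\delta)$ also satisfies $\mathrm{EIG}(\varepsilon)$.*

For these graphs, this answers a question of Chung and Graham [CG].

### Previous proofs

The paper [KRS] contains two proofs. The authors' original proof shows that the generating set is equidistributed under each nontrivial character. The second, based on an idea of Gowers, builds two random sets from a character. It uses concentration inequalities, trigonometric identities and a case distinction, and gives $\delta=\varepsilon/10$.

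The simplest earlier proof I know is Conlon and Zhao's streamlining of Gowers's argument [CZ, Appendix A.1]. As a proof of Theorem 1, it has four steps.

1. Pass from DISC, which concerns single large sets, to a cut-norm bound, which concerns all pairs of sets, including small and overlapping ones.
2. Compare the cut norm with the complex $\infty\to1$ norm.
3. Diagonalize the matrix by the characters of the group.
4. Test the $\infty\to1$ norm on a character.

Conlon and Zhao take the conclusion of step 1 as their hypothesis, indicate step 2, quote step 3, and write out step 4, which is very short.

Their main result extends the theorem to all vertex-transitive graphs, using Grothendieck's inequality. The shorter argument of Naor and Raghavendra included in [CZ] also uses that inequality, as does the later proof in [BBLM]. The character argument does not extend directly, because nonabelian Cayley graphs need not have bounded eigenbases [SSZ].

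### What is new

We prove the following explicit statement. Call an eigenvalue of $A$ *nontrivial* if it has an eigenvector orthogonal to the all-ones vector $\mathbf 1$.

**Theorem 2.** *Let $G$ be vertex-transitive, and suppose that*
$$\Bigl|e(U)-p\binom{|U|}2\Bigr|\le\delta\, e(G)\qquad\text{whenever } |U|\ge n/2. \tag{1}$$
*Then every nontrivial eigenvalue $\lambda$ satisfies $|\lambda+p|\le40\,\delta d$.*

Up to the constant and the form of the hypothesis, this is the theorem of Conlon and Zhao. The contribution here is the proof, which has two parts.

- **Lemma 3 replaces steps 1 and 2 by a single identity.** Pairs of sets, small sets and comparisons of norms never arise.
- **Lemma 4 replaces steps 3 and 4 by an extremal choice.** This is the main new idea. We maximize a penalized quadratic form over a cube. If the maximizer had few coordinates equal to $\pm1$, a translate of an eigenvector would nearly avoid them and could be used to improve it. For general vertex-transitive graphs, this argument also replaces Grothendieck's inequality.

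The only outside facts used are the spectral theorem for real symmetric matrices and the fact that a continuous function on a cube has a maximum.

Section 2 is the complete proof. Section 3 shows that in the abelian case Lemma 3 can also be followed by the classical bounded-eigenvector idea. That ending is less general, but it takes only a few lines and gives the constant $8$ in place of $40$.

## 2. The proof

Let $J$ be the all-ones matrix, and put
$$M=A-p(J-I),\qquad Q(x)=x^{\mathsf T}Mx .$$
The matrix $M$ is symmetric, has zero diagonal, and satisfies $M\mathbf 1=0$. *The cube* means $[-1,1]^V$, and $\|x\|$ is the Euclidean norm.

**Lemma 3.** *If (1) holds, then $|Q(x)|\le4\delta dn$ for every $x$ in the cube.*

*Proof.* Since $M$ has zero diagonal, $Q$ is an affine function of each single coordinate. We can therefore move the coordinates to $\pm1$, one at a time, without decreasing $|Q|$. So assume that $x=2\cdot\mathbf 1_U-\mathbf 1$ for some set $U$. Since $Q(-x)=Q(x)$, we may also assume that $|U|\ge n/2$. As $M\mathbf 1=0$,
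$$Q(x)=4\,Q(\mathbf 1_U)=8\Bigl(e(U)-p\binom{|U|}2\Bigr).$$
By (1), this has absolute value at most $8\delta\,e(G)=4\delta dn$. ∎

**Lemma 4.** *If $G$ is vertex-transitive and $|Q|\le bn$ on the cube, then every eigenvalue of $M$ has absolute value at most $10b$.*

*Proof.* Let $\mu$ be the largest absolute value of an eigenvalue of $M$, so that $|Q(y)|\le\mu\|y\|^2$ for all $y\in\mathbb R^V$. Suppose that $\mu>10b$. Replacing $M,Q$ by $-M,-Q$ if necessary, we may assume that $\mu$ is an eigenvalue.

Choose $x$ in the cube to maximize
$$F(x)=Q(x)-\frac\mu2\|x\|^2,$$
and let $S=\{v:|x_v|=1\}$. Since $F(x)\ge F(0)=0$,
$$|S|\le\|x\|^2\le\frac{2Q(x)}\mu\le\frac{2bn}\mu<\frac n5 .$$

Let $f$ be a unit vector with $Mf=\mu f$. For every automorphism $\tau$ of $G$, the vector $(f_{\tau(v)})_{v\in V}$ has the same two properties. By transitivity, for each $v$ the average of $f_{\tau(v)}^2$ over all $\tau$ is $1/n$. Hence we can choose $f$ so that
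$$\sigma:=\sum_{v\in S}f_v^2\le\frac{|S|}n<\frac15 .$$

Write $f=g+h$, where $g$ vanishes on $S$ and $h$ vanishes outside $S$. Then $h^{\mathsf T}f=\|h\|^2=\sigma$ and $\|g\|^2=1-\sigma$. Thus
$$Q(g)=Q(f)-2h^{\mathsf T}Mf+Q(h)\ge\mu-2\mu\sigma-\mu\sigma ,$$
and so $F(g)\ge\frac\mu2(1-5\sigma)>0$.

Since $g$ vanishes on $S$, both $x+tg$ and $x-tg$ lie in the cube for small $t>0$. But $F$ is a quadratic form, so
$$F(x+tg)+F(x-tg)=2F(x)+2t^2F(g)>2F(x).$$
This contradicts the choice of $x$. ∎

*Proof of Theorem 2.* If $Af=\lambda f$ and $f\perp\mathbf 1$, then $Mf=(\lambda+p)f$. Apply Lemma 3, and then Lemma 4 with $b=4\delta d$. ∎

*Proof of Theorem 1.* We may assume that $\varepsilon\le1$. Take $\delta=\varepsilon/80$ and $n_0=\lceil1+2/\varepsilon\rceil$. A Cayley graph is vertex-transitive, since translations are automorphisms. Also, $\mathrm{DISC}(\delta)$ implies (1), because $\delta\le1/2$ and $p\binom{|U|}2\le e(G)$.

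By Theorem 2, each of the $n-1$ eigenvalues of $A$ on $\mathbf 1^\perp$ satisfies
$$|\lambda|\le40\delta d+\frac d{n-1}\le\varepsilon d .$$
The remaining eigenvalue belongs to $\mathbf 1$ and equals $d$. Hence $\lambda_1=d$, and $\mathrm{EIG}(\varepsilon)$ holds. ∎

## 3. A shorter ending for abelian groups

The proofs of Gowers and of Conlon and Zhao rest on the fact that abelian Cayley graphs have eigenvectors of constant modulus. After Lemma 3, this fact finishes the proof at once. We include its justification.

**Proposition 5.** *If a Cayley graph of an abelian group satisfies (1), then every nontrivial eigenvalue $\lambda$ satisfies $|\lambda+p|\le8\delta d$.*

*Proof.* The translations commute with each other and preserve the complex $(\lambda+p)$-eigenspace of $M$. They therefore have a common eigenvector $\chi$ in that space. Each translation multiplies $\chi$ by a root of unity, so after scaling, $|\chi_v|=1$ for all $v$. The real and imaginary parts of $\chi$ lie in the cube, so Lemma 3 gives
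$$|\lambda+p|\,n=|\overline\chi^{\mathsf T}M\chi|=|Q(\operatorname{Re}\chi)+Q(\operatorname{Im}\chi)|\le8\delta dn .\qquad∎$$

Thus Lemma 3 and Proposition 5 alone prove Theorem 1, with $\delta=\varepsilon/10$ and $n_0=\lceil1+5/\varepsilon\rceil$. This is the value of $\delta$ obtained in [KRS], now with an explicit $n_0$.

The order of $n_0$ cannot be improved. The complete graph $K_n$ is a Cayley graph satisfying $\mathrm{DISC}(\delta)$ for every $\delta$. It has the eigenvalue $-1$, so it satisfies $\mathrm{EIG}(\varepsilon)$ only when $n\ge1+1/\varepsilon$.

## 4. Remarks

**The Conlon–Zhao formulation.** The proof of Lemma 4 applies to any real symmetric matrix that is invariant under a transitive group of permutations of $V$. Let $G$ be vertex-transitive and put $N=A-\frac dnJ$. Suppose, as in [CZ], that
$$|\mathbf 1_S^{\mathsf T}N\mathbf 1_T|\le\eta dn\qquad\text{for all }S,T\subseteq V.$$
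For $x,y$ in the cube, the maximum of $|x^{\mathsf T}Ny|$ is attained at sign vectors. Each sign vector is a difference of two indicator vectors, so this maximum is at most $4\eta dn$. Lemma 4, applied to $N$, gives $|\lambda_2|\le40\eta d$. Grothendieck's inequality gives the better constant $8$ in [CZ], but it is not needed for the linear bound.

**Where symmetry is used.** Transitivity serves only to move the eigenvector away from $S$. Without it, the argument still gives the following statement.

*Let $M$ be any real symmetric $n\times n$ matrix whose quadratic form satisfies $|Q|\le bn$ on the cube, and let $K>0$. Then one can delete at most $2bn/K$ indices so that the remaining principal submatrix has operator norm at most $K$.*

To see this, maximize each of $Q(x)-K\|x\|^2$ and $-Q(x)-K\|x\|^2$ over the cube. Both maxima are nonnegative, so each maximizer has at most $bn/K$ coordinates equal to $\pm1$. If $g$ vanishes on both sets of coordinates, perturbing each maximizer by $\pm tg$ shows that $|Q(g)|\le K\|g\|^2$. Results of this kind, in which small discrepancy gives an eigenvalue gap after deleting few vertices, were proved in [ACHKRS] using Grothendieck's inequality.

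**Sources of ideas.** Rounding a multi-affine function one coordinate at a time is standard, and its bilinear form appears in [CZ, §2]. Zero row sums are used to pass between sign vectors and sets in [AN]. Averaging over translates of an extremal vector appears in the Naor–Raghavendra argument in [CZ]. Moving only the coordinates that have not reached $\pm1$ is familiar from Beck and Fiala [BF]. Bounding a truncation error by the extremal quantity itself is a device from classical proofs of Grothendieck's inequality. I know of no earlier use of the penalized maximization in Lemma 4 for this problem.
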